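\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tl}{\widetilde}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\title{A short proof of the Vlasov limit\\ for a chain of oscillators with Kac potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a chain of $N$ anharmonic oscillators which interact and exchange velocities over
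$\ell N$ sites. Fernandez Montero proved that its empirical measure converges, with an explicit
rate, to the solution of a Vlasov-type equation. We give a short proof of this theorem, based on a
single auxiliary chain which feels the limiting force but performs the true exchanges. The
hypotheses are unchanged, and the rate $(\ell N)^{-1/(2(2d+3))}$ is improved to
$(\ell N)^{-1/(2d+3)}$.
\end{abstract}

\section{Model and results}

\subsection{Introduction}

Chains of coupled oscillators are the standard microscopic models of heat conduction in a solid
\cite{BLR}. The harmonic chain does not obey Fourier's law \cite{RLL}, and deterministic
anharmonic chains are very hard to analyse. A common compromise is to perturb the Hamiltonian
dynamics by a noise that conserves energy, as in \cite{BBO}.

Fernandez Montero \cite{FM} introduced a model of this kind in which both the forces and the noise
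are of Kac type: each oscillator is weakly coupled to about $\ell N$ neighbours, and from time to
time swaps its velocity with one of them. The main theorem of \cite{FM} is a quantitative mean
field limit, whose constants are uniform in the range $\ell$ and which tracks the dependence on
the rate of the noise. It is used there to derive energy diffusion for some anharmonic pinning
potentials. The purpose of this paper is to prove that theorem by a simpler method.

\subsection{Model and notations}

Let $\T=\R/\Z$ and $E=\R^d\times\R^d$. Points of $\T\times E$ are written $y=(r,z)=(r,x,v)$. We
fix $0<\ell\leq 1$, $\bar\gamma\geq 0$ and an integer $N$ such that
$$n:=\ell N\geq 1.$$
Oscillator $i\in\Z/N\Z$ sits at $r^i=i/N$, the centre of the cell
$\Lambda^i=(r^i-\frac1{2N},r^i+\frac1{2N}]$, and its state is $Z^i=(X^i,V^i)\in E$. Given two
profiles $\phi,\gamma$ supported in $[-1/2,1/2]$, we regard
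$\Phi_\ell=\ell^{-1}\phi(\cdot/\ell)$ and $\Gamma_\ell=\ell^{-1}\gamma(\cdot/\ell)$ as functions
on $\T$, and put
$$\phi_{ij}=\frac1N\Phi_\ell(r^i-r^j),\qquad
\gamma_{ij}=\int_{\Lambda^j}\Gamma_\ell(r^i-r')\,dr'.$$
Every unordered pair $\{i,j\}$ carries a Poisson clock of rate $\bar\gamma\gamma_{ij}$. The clocks
are independent of each other and of the initial data. When the clock of $\{i,j\}$ rings, $V^i$
and $V^j$ are exchanged. Between rings,
\begin{equation}\label{chain}
\dot X^i_t=V^i_t,\qquad \dot V^i_t=-\nabla U(X^i_t)-\sum_j\phi_{ij}\nabla W(X^i_t-X^j_t).
\end{equation}
The empirical measure of the chain is $\mu^N_t=\frac1N\sum_i\delta_{(r^i,Z^i_t)}$.

To describe the limit, write $\langle\nu,\psi\rangle=\int\psi\,d\nu$ and, for a probability
measure $\nu$ on $\T\times E$, set
\begin{align*}
F[\nu](r,x)&=-\nabla U(x)-\int\Phi_\ell(r-r')\nabla W(x-x')\,d\nu(y'),\\
\calA[\nu]\psi(y)&=v\cdot\nabla_x\psi(y)+F[\nu](r,x)\cdot\nabla_v\psi(y),\\
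\calS[\nu]\psi(y)&=\int\Gamma_\ell(r-r')\big(\psi(r,x,v')-\psi(r,x,v)\big)\,d\nu(y').
\end{align*}
A \emph{solution of the Vlasov equation} is a measurable family $(\mu_t)_{t\geq0}$ of probability
measures on $\T\times E$ whose first moments are locally bounded in time, and such that
\begin{equation}\label{vlasov}
\langle\mu_t,\psi\rangle=\langle\mu_0,\psi\rangle
+\int_0^t\big\langle\mu_s,\calA[\mu_s]\psi+\bar\gamma\calS[\mu_s]\psi\big\rangle\,ds
\end{equation}
for every bounded $C^1$ function $\psi$ with bounded gradient. The limit in \cite{FM} is the
solution of the nonlinear martingale problem for $\calA+\bar\gamma\calS$, taken in the class of
laws with locally bounded first moments. Taking expectations shows that its time marginals satisfy
\eqref{vlasov}. We use nothing else about it: our result holds for any solution of
\eqref{vlasov}, and the separate question of existence plays no role.

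We write $\calW_1$ for the Wasserstein distance of order one on $\T\times E$. For a signed measure
$\sigma$, let $\|\sigma\|_\TV=\sup_{|\psi|\leq1}\langle\sigma,\psi\rangle$. If $\sigma$ has total
mass zero, let $\|\sigma\|_*=\sup_{\mathrm{Lip}(\psi)\leq1}\langle\sigma,\psi\rangle$. By
Kantorovich--Rubinstein duality, $\calW_1(\nu,\nu')=\|\nu-\nu'\|_*$ for probability measures with
finite first moment.

\subsection{Results}

The hypotheses are those of \cite{FM}.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} The potentials $U,W$ are $C^2$, and their gradients are Lipschitz and vanish at
$0$. For some $c>0$, one has $|x|^2\leq cU(x)$ and $|\nabla W(x)|^2\leq cW(x)$ on $\R^d$.
\item\label{H2} The profiles $\phi,\gamma$ are smooth even probability densities, supported in
$[-1/2,1/2]$ and non-increasing on $[0,1/2]$.
\item\label{H3} The initial energy is finite:
$$\int\Big(\tfrac12|v|^2+U(x)+\tfrac12\int\Phi_\ell(r-r')W(x-x')\,d\mu_0(y')\Big)d\mu_0(y)<\infty.$$
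\item\label{H4} $\mu_0=f_0(r,z)\,dr\,dz$, where each $f_0(r,\cdot)$ is a probability density.
Moreover $|f_0(r,z)-f_0(r',z)|\leq C_0|r-r'|h(z)$ for a constant $C_0$ and a probability density
$h$ with finite first moment.
\end{enumerate}
We use \ref{H3} and the two inequalities in \ref{H1} only through their consequence
$\int|z|^2d\mu_0<\infty$. Throughout, $K$ denotes a constant which may change from line to line
and depends only on $d,U,W,\phi,\gamma,\mu_0$. It never depends on $N,\ell,\bar\gamma$ or $t$.

\begin{Thm}\label{main}
Assume \ref{H1}--\ref{H4}, and let $(\mu_t)$ be a solution of the Vlasov equation starting at
$\mu_0$. Let the $Z^i_0$ be independent, with densities $f_0(i/N,\cdot)$. Then, for all $t\geq0$,
\begin{equation}\label{rate}
\E\big[\calW_1(\mu^N_t,\mu_t)\big]\leq K(\ell N)^{-\frac1{2d+3}}\,\e^{(K+\frac32\bar\gamma)t}.
\end{equation}
In particular, there are constants $K_1,K_2$, independent of $N,\ell,\bar\gamma$, such that for
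every $1/N<\epsilon_N<\ell$,
\begin{equation}\label{oldrate}
\E\big[\calW_1(\mu^N_t,\mu_t)\big]\leq K_1\Big((N\epsilon_N)^{-\frac1{4(d+1)}}
+\frac{\epsilon_N}{\ell}
+\frac{\bar\gamma}{1+\bar\gamma}\frac{\epsilon_N^{1/2}}{\ell^{1/2}}\Big)\e^{K_2(1+\bar\gamma)t}.
\end{equation}
\end{Thm}

The bound \eqref{oldrate} is Theorem 1 of \cite{FM}. It follows from \eqref{rate} because
$\ell N>N\epsilon_N>1$ and $2d+3\leq4(d+1)$. For fixed $\bar\gamma>0$, the best choice of
$\epsilon_N$ in \eqref{oldrate} gives the rate $(\ell N)^{-1/(2(2d+3))}$, and the rate in
\eqref{rate} is its square.

The proof in \cite{FM} adapts the method of Cortez and Fontbona \cite{CF}. It couples the chain to
a system of nonlinear processes, whose new velocities are selected through measurable optimal
transport plans. These processes are then decoupled by means of a third system, and both
comparisons are organized over mesoscopic boxes of size $\epsilon_N$.

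Our proof uses none of these constructions. We replace the force by its limit and \emph{leave the
exchanges as they are}. When the same exchange is applied to two configurations, it merely permutes
the differences of their velocities. The noise therefore drops out of the comparison between the
true chain and the auxiliary one. In the auxiliary chain, the oscillators interact only through
jumps of bounded rate, so their correlations can be bounded in total variation by one application
of Gronwall's lemma. Total variation requires no regularity in $r$, and this is why no boxes are
needed.

The tools themselves are known. Synchronous coupling with the limiting force is classical
\cite{Sznitman}. For exchangeable collision models, total variation bounds of order $k^2/N$ on
$k$-particle marginals go back to Graham and M\'el\'eard \cite{GM}; see also Paul, Pulvirenti and
Simonella \cite{PPS}. The paper \cite{GM} also treats equations with both Vlasov and Boltzmann
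terms, by compactness. Lemma \ref{chaos} below is a non-exchangeable version of these bounds. Its
proof uses a hierarchy indexed by subsets and the weight $k^2$, both of which appear in the entropy
estimates of Lacker, Yeung and Zhou \cite{LYZ} for diffusions. Randomizing the sites $r^i$ is an
idea of \cite{FM}, where it is done over boxes instead of cells. Cutting phase space along dyadic
shells is a standard device for empirical measures \cite{DSS,FG}. No result of these papers is used
below.

Section \ref{section2} contains the proof of Theorem \ref{main}, apart from an elementary law of
large numbers which is proved in Appendix \ref{appendix}.

\section{Mean field limit}\label{section2}

We begin with the weights. The matrices $(\phi_{ij})$ and $(\gamma_{ij})$ are symmetric, and
$\sum_j\gamma_{ij}=1$. Let $\theta_{ij}=n^{-1}\1_{|r^i-r^j|\leq2\ell}$. The functions $\Phi_\ell$
and $\Gamma_\ell$ are supported in $[-\ell/2,\ell/2]$, bounded by $K/\ell$, and
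$K/\ell^2$-Lipschitz. Hence, for $r\in\Lambda^i$ and $r'\in\Lambda^j$,
\begin{equation}\label{weights}
\begin{gathered}
\sum_j\theta_{ij}\leq5,\qquad \phi_{ij}+\gamma_{ij}\leq K\theta_{ij}\leq\frac Kn,\\
\Big|\phi_{ij}-\frac{\Phi_\ell(r-r')}N\Big|+\Big|\gamma_{ij}-\frac{\Gamma_\ell(r-r')}N\Big|
\leq\frac Kn\,\theta_{ij}.
\end{gathered}
\end{equation}

Testing \eqref{vlasov} with functions of $r$ alone shows that the $r$-marginal of $\mu_t$ stays
uniform. Thus
$$\mu^i_t:=N\1_{r\in\Lambda^i}\,\mu_t$$
is a probability measure, and $\mu_t=\frac1N\sum_i\mu^i_t$. Likewise,
$\Phi_\ell(r-r')\,d\mu_t(y')$ is a probability measure for each $r$. The force $F_t:=F[\mu_t]$
therefore satisfies
\begin{equation}\label{force}
|F_t(r,x)-F_t(r,\bar x)|\leq K|x-\bar x|,\qquad
|F_t(r,0)|\leq K\int\Phi_\ell(r-r')|x'|\,d\mu_t(y').
\end{equation}

We now define the \emph{auxiliary chain}
$\tl Y^i_t=(\tl r^{\,i},\tl Z^i_t)=(\tl r^{\,i},\tl X^i_t,\tl V^i_t)$. It exchanges velocities
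according to the same clocks as the true chain. The sites $\tl r^{\,i}$ do not move, and between
rings
\begin{equation}\label{aux}
\frac{d}{dt}\tl X^i_t=\tl V^i_t,\qquad \frac{d}{dt}\tl V^i_t=F_t(\tl r^{\,i},\tl X^i_t).
\end{equation}
The initial values $\tl Y^i_0$ have laws $\mu^i_0$, so $\tl r^{\,i}$ is uniform on $\Lambda^i$. By
\ref{H4}, the densities of $Z^i_0$ and $\tl Z^i_0$ differ by at most $C_0h/N$. We couple these two
variables maximally, that is, we make them equal on the common part of their laws. This gives
\begin{equation}\label{initial}
\E|Z^i_0-\tl Z^i_0|\leq\frac{C_0}N\int|z|h(z)\,dz\leq\frac KN.
\end{equation}
The pairs $(Z^i_0,\tl Y^i_0)$ are taken independent of each other and of the clocks.

We need three facts about the auxiliary chain, whose proofs come after that of the theorem. The
first is that a few of its oscillators are almost independent, with almost the right laws.

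\begin{Lem}\label{chaos}
For every nonempty $I\subset\Z/N\Z$ and every $t\geq0$,
$$\Big\|\mathrm{Law}\big((\tl Y^i_t)_{i\in I}\big)-\bigotimes_{i\in I}\mu^i_t\Big\|_\TV
\leq\frac{K|I|^2}{n}\,\e^{3\bar\gamma t}.$$
\end{Lem}

The second is a moment bound.

\begin{Lem}\label{moments}
Let $m^i_t=1+\E|\tl Z^i_t|^2+\int|z|^2d\mu^i_t$. Then $\frac1N\sum_im^i_t\leq K\e^{Kt}$.
\end{Lem}

The third is a law of large numbers, which will serve both for the force and for the empirical
measure. From now on, $\alpha=1/(2d+3)$.

\begin{Lem}\label{lln}
Let $(a_j)$ be deterministic weights with $0\leq a_j\leq A/n$ and $\sum_ja_j\leq A$. Then, with a
constant $K$ that also depends on $A$,
$$\E\Big\|\sum_ja_j\big(\delta_{\tl Y^j_t}-\mu^j_t\big)\Big\|_*
\leq Kn^{-\alpha}\Big(\e^{\frac32\bar\gamma t}+\sum_ja_jm^j_t\Big).$$
\end{Lem}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textit{Step 1: Coupling.} Consider
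$$D_t=\frac1N\sum_i\big(|X^i_t-\tl X^i_t|+|V^i_t-\tl V^i_t|\big).$$
A ring of $\{i,j\}$ swaps $V^i-\tl V^i$ with $V^j-\tl V^j$, so it leaves $D$ unchanged. Between
rings, the auxiliary chain obeys \eqref{chain} up to the additional force
$$R^i_t=\sum_j\phi_{ij}\nabla W(\tl X^i_t-\tl X^j_t)
-\int\Phi_\ell(\tl r^{\,i}-r')\nabla W(\tl X^i_t-x')\,d\mu_t(y').$$
The gradients $\nabla U,\nabla W$ are Lipschitz, and $(\phi_{ij})$ has bounded row and column
sums. Therefore $\dot D_t\leq KD_t+\frac1N\sum_i|R^i_t|$ for almost every $t$. By Gronwall's lemma
and \eqref{initial},
\begin{equation}\label{coupling}
\E D_t\leq\e^{Kt}\Big(\frac KN+\int_0^t\frac1N\sum_i\E|R^i_s|\,ds\Big).
\end{equation}

\medskip\noindent
\textit{Step 2: The error on the force.} Fix $i$ and $t$, and let
$g(y')=\nabla W(\tl X^i_t-x')$. Then
$$R^i_t=\Big\langle\sum_j\phi_{ij}\big(\delta_{\tl Y^j_t}-\mu^j_t\big),g\Big\rangle
+\sum_j\int\Big(\phi_{ij}-\frac{\Phi_\ell(\tl r^{\,i}-r')}N\Big)g(y')\,d\mu^j_t(y').$$
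The function $g$ is random, but it is always $K$-Lipschitz. So the first term is at most
$K\|\sum_j\phi_{ij}(\delta_{\tl Y^j_t}-\mu^j_t)\|_*$ in norm, and Lemma \ref{lln} applies with
$a_j=\phi_{ij}$. For the second term, use \eqref{weights} and
$|g(y')|\leq K(|\tl X^i_t|+|x'|)$. Since $n^{-1}\leq n^{-\alpha}$, we get
$$\E|R^i_t|\leq Kn^{-\alpha}\Big(\e^{\frac32\bar\gamma t}+\sum_j\theta_{ij}(m^i_t+m^j_t)\Big).$$
We average over $i$, apply Lemma \ref{moments}, and insert the result in \eqref{coupling}:
\begin{equation}\label{Dbound}
\E D_t\leq Kn^{-\alpha}\e^{(K+\frac32\bar\gamma)t}.
\end{equation}

\medskip\noindent
\textit{Conclusion.} Since $|r^i-\tl r^{\,i}|\leq1/N$, the triangle inequality gives
$$\calW_1(\mu^N_t,\mu_t)\leq\frac1N+D_t
+\Big\|\frac1N\sum_j\big(\delta_{\tl Y^j_t}-\mu^j_t\big)\Big\|_*.$$
We bound the expectation of the last term by Lemma \ref{lln}, with $a_j=1/N\leq1/n$, and Lemma
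\ref{moments}. Together with \eqref{Dbound}, this proves \eqref{rate}.
\end{proof}

\subsection{Proof of the intermediate lemmas}

\begin{proof}[Proof of Lemma \ref{chaos}]
Time derivatives below are understood in integrated form.

\medskip\noindent
\textit{1. Removing the drift.} Let $\Theta_t$ be the flow on $\T\times E$, from time $0$ to time
$t$, of the vector field $(0,v,F_t(r,x))$. This field is measurable in $t$ and $C^1$ in $y$. It is
locally bounded in $(t,y)$ together with its gradient, and it has linear growth by \eqref{force}.
Hence $\Theta_t$ is a $C^1$ diffeomorphism which preserves $r$. Set
$$\xi^i_t=\Theta_t^{-1}(\tl Y^i_t),\qquad q_t=(\Theta_t^{-1})_\#\mu_t,\qquad
q^i_t=(\Theta_t^{-1})_\#\mu^i_t=N\1_{r\in\Lambda^i}\,q_t.$$
Let $p^I_t$ be the law of $(\xi^i_t)_{i\in I}$, and let $q^I_t=\bigotimes_{i\in I}q^i_t$. Total
variation is invariant under $\Theta_t$, so we must bound $\|p^I_t-q^I_t\|_\TV$. Note that
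$p^I_0=q^I_0$.

The $\xi^i$ are constant between rings. If the clock of $\{i,j\}$ rings at time $t$, then
$(\xi^i,\xi^j)$ jumps to $(T_t(\xi^i,\xi^j),T_t(\xi^j,\xi^i))$, where
$$T_t(\xi,\xi')=\Theta_t^{-1}(r,x,v')\qquad\text{for }\Theta_t(\xi)=(r,x,v),\quad
\Theta_t(\xi')=(r',x',v').$$

For $\psi\in C^1_c(\T\times E)$, the function $\psi_t=\psi\circ\Theta_t^{-1}$ solves
$\partial_t\psi_t+\calA[\mu_t]\psi_t=0$. It is an admissible time-dependent test function in
\eqref{vlasov}. Indeed, one sums
$\langle\mu_{s'}-\mu_s,\psi_s\rangle+\langle\mu_{s'},\psi_{s'}-\psi_s\rangle$ over the intervals
$[s,s']$ of a partition and lets the mesh go to zero. Dominated convergence applies because
$\mu$ is weakly continuous in time, while $\psi_s$ and $\nabla\psi_s$ are jointly continuous and,
for bounded $s$, supported in a fixed compact set. The drift terms cancel, which leaves
$$\frac d{dt}\langle q_t,\psi\rangle=\bar\gamma\iint\Gamma_\ell(r-r')
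\big[\psi(T_t(\xi,\xi'))-\psi(\xi)\big]\,dq_t(\xi)\,dq_t(\xi').$$
This is an identity between finite measures, so it extends to all bounded Borel $\psi$. Apply it
to $N\1_{r\in\Lambda^i}\psi$, write $q_t(d\xi')=\frac1N\sum_jq^j_t(d\xi')$, and replace
$\Gamma_\ell(r-r')/N$ by $\gamma_{ij}$ using \eqref{weights}. We obtain
\begin{equation}\label{onesite}
\frac d{dt}\langle q^i_t,\psi\rangle=\bar\gamma\sum_j\gamma_{ij}\iint
\big[\psi(T_t(\xi,\xi'))-\psi(\xi)\big]\,dq^i_t(\xi)\,dq^j_t(\xi')
+\bar\gamma\langle\varepsilon^i_t,\psi\rangle,
\end{equation}
where $\|\varepsilon^i_t\|_\TV\leq K/n$.

\medskip\noindent
\textit{2. A common hierarchy.} For $i\in I$ and $j\notin I$, consider the map from
$(\T\times E)^{I\cup\{j\}}$ to $(\T\times E)^I$ which replaces $\xi^i$ by $T_t(\xi^i,\xi^j)$ and
then deletes $\xi^j$. Let $\calC^{ij}_t$ be the push-forward by this map; it does not increase the
total variation norm. Both families $\pi=p$ and $\pi=q$ satisfy
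\begin{equation}\label{hierarchy}
\frac d{dt}\pi^I_t=\bar\gamma\sum_{i\in I,\,j\notin I}\gamma_{ij}
\big(\calC^{ij}_t\pi^{I\cup\{j\}}_t-\pi^I_t\big)+\bar\gamma\rho^I_t,\qquad
\|\rho^I_t\|_\TV\leq\frac{K|I|^2}n,
\end{equation}
each with its own remainder $\rho^I$. For $p$, this is the forward equation of the jump process.
The remainder collects the exchanges inside $I$, and each pair contributes at most
$2\gamma_{ij}\leq K/n$. For $q$, it is the product rule applied to \eqref{onesite}. The remainder
then collects the $|I|$ errors $\varepsilon^i_t$ and the $|I|^2$ terms with $i,j\in I$, each of
norm at most $K/n$.

\medskip\noindent
\textit{3. Closing the hierarchy.} Put
$$\Delta^I_t=p^I_t-q^I_t,\qquad u_t=\max_{I\neq\emptyset}\frac{\|\Delta^I_t\|_\TV}{|I|^2}.$$
Fix $I$, and let $k=|I|$ and $\lambda=\sum_{i\in I,\,j\notin I}\gamma_{ij}$, so that
$\lambda\leq k\leq N$. By \eqref{hierarchy},
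$$\frac d{dt}\big(\e^{\bar\gamma Nt}\Delta^I_t\big)=\bar\gamma\e^{\bar\gamma Nt}
\Big[(N-\lambda)\Delta^I_t+\sum_{i\in I,\,j\notin I}\gamma_{ij}\,\calC^{ij}_t\Delta^{I\cup\{j\}}_t
+\hat\rho^I_t\Big],$$
where $\hat\rho^I$ is the difference of the two remainders. Since $\lambda(2k+1)\leq3k^2$, the
total variation norm of the bracket is at most
$$\big((N-\lambda)k^2+\lambda(k+1)^2\big)u_t+\frac{Kk^2}n\leq k^2\Big((N+3)u_t+\frac Kn\Big).$$
Integrate in time, divide by $k^2$ and maximize over $I$:
$$\e^{\bar\gamma Nt}u_t\leq\bar\gamma\int_0^t\e^{\bar\gamma Ns}\Big((N+3)u_s+\frac Kn\Big)ds.$$
Gronwall's lemma, applied to $\e^{\bar\gamma Nt}u_t$, gives
$u_t\leq\frac Kn\bar\gamma\int_0^t\e^{3\bar\gamma(t-s)}ds\leq\frac Kn\e^{3\bar\gamma t}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
Let $M_t=\int|z|^2d\mu_t$ and $b_t=\int_\T|F_t(r,0)|^2dr$. By \eqref{force} and Jensen's
inequality, $b_t\leq KM_t$. Moreover $b$ is locally bounded, because the first moments of $\mu_t$
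are.

Exchanges preserve $\sum_i|\tl Z^i_t|^2$. Between them, \eqref{aux} and \eqref{force} give
$\frac d{dt}|\tl Z^i_t|^2\leq K|\tl Z^i_t|^2+|F_t(\tl r^{\,i},0)|^2$. As $\tl r^{\,i}$ is uniform
on $\Lambda^i$, it follows that
\begin{equation}\label{second}
\frac1N\sum_i\E|\tl Z^i_t|^2\leq\e^{Kt}M_0+\int_0^t\e^{K(t-s)}b_s\,ds.
\end{equation}
The right-hand side does not depend on $N$. Keep $\ell$ fixed and let $N\to\infty$. By Lemma
\ref{chaos} with $|I|=1$, the measure $\frac1N\sum_i\mathrm{Law}(\tl Y^i_t)$ tends to $\mu_t$ in
total variation. Testing with $|z|^2\wedge L$ and letting $L\to\infty$, we see that $M_t$ is also
bounded by the right-hand side of \eqref{second}. In particular $M$ is locally bounded. Since
$b_s\leq KM_s$, Gronwall's lemma yields $M_t\leq K\e^{Kt}$. Inserting this in \eqref{second}
finishes the proof.
\end{proof}

\appendix

\section{A law of large numbers for weakly correlated variables}\label{appendix}

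\begin{proof}[Proof of Lemma \ref{lln}]
We drop the index $t$, and write $\sigma=\sum_ja_j(\delta_{\tl Y^j}-\mu^j)$ and
$\eta=n^{-\alpha}\leq1$.

\medskip\noindent
\textit{1. Discretization.} For each integer $k\geq0$ with $2^k\eta\leq1$, the shell
$\{2^k\leq1+|z|<2^{k+1}\}$ lies in $\T\times[-2^{k+1},2^{k+1}]^{2d}$. Cut each of the $2d+1$
factors of this product into $\lceil(2^k\eta)^{-1}\rceil$ equal intervals. This splits the shell
into pieces of diameter at most $K4^k\eta$. List the nonempty pieces of all these shells as
$(B_l)$, and pick points $y_l=(r_l,z_l)\in B_l$. Then
$$\sum_l(1+|z_l|)^2\leq\sum_{k\geq0}4^{k+1}\Big(\frac2{2^k\eta}\Big)^{2d+1}\leq K\eta^{-(2d+1)}.$$

Let $\psi$ be $1$-Lipschitz. Since $\sigma$ has mass zero, we may assume $\psi(0,0)=0$, so that
$|\psi(y)|\leq1+|z|$. We have
$$\Big|\psi(y)-\sum_l\psi(y_l)\1_{B_l}(y)\Big|\leq K\eta(1+|z|)^2\qquad\text{for all }y.$$
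On the pieces this is the bound on the diameters, and outside them it holds because
$1+|z|>1/\eta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{discretization}
\|\sigma\|_*\leq K\eta\int(1+|z|)^2\,d|\sigma|
+K\eta^{-\frac{2d+1}2}\Big(\sum_l\sigma(B_l)^2\Big)^{1/2}.
\end{equation}
The expectation of the first term is at most $K\eta\sum_ja_jm^j$.

\medskip\noindent
\textit{2. Variance.} Expand
$\sum_l\sigma(B_l)^2=\sum_{i,j}a_ia_jG^{ij}(\tl Y^i,\tl Y^j)$, where
$$G^{ij}(y,y')=\sum_l\big(\1_{B_l}(y)-\mu^i(B_l)\big)\big(\1_{B_l}(y')-\mu^j(B_l)\big).$$
The $B_l$ are disjoint, so $|G^{ij}|\leq2$. Moreover $G^{ij}$ has mean zero under
$\mu^i\otimes\mu^j$. For $i\neq j$, Lemma \ref{chaos} with $I=\{i,j\}$ therefore gives
$\E\,G^{ij}(\tl Y^i,\tl Y^j)\leq K\e^{3\bar\gamma t}/n$. Hence
$$\E\sum_l\sigma(B_l)^2\leq2\sum_ja_j^2+\frac{K\e^{3\bar\gamma t}}n\Big(\sum_ja_j\Big)^2
\leq\frac{K\e^{3\bar\gamma t}}n.$$
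By Jensen's inequality, the second term of \eqref{discretization} has expectation at most
$$K\eta^{-\frac{2d+1}2}n^{-\frac12}\e^{\frac32\bar\gamma t}=K\eta\,\e^{\frac32\bar\gamma t},$$
which proves the lemma.
\end{proof}

\end{document}
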